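# Limit Laws for Maximum Extension Counts of Arbitrary Rooted Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by a question of Vakhrushev and Zhukovskii, this paper determines the limit law of the maximum extension count of a fixed rooted graph in the binomial random graph $\mathbb G(n,p)$. The result covers every rooted graph, every constant $p\in(0,1)$, and every power-law $p$ above the threshold at which extensions appear. The limit is either normal or the maximum of an explicit Poisson cascade. The main tool is a joint Gaussian approximation for all extension counts that requires no knowledge of the dominant Hoeffding component. We also apply it to Spencer's problem of uniform concentration and obtain matching conditions, with leading constants, for every rooted graph outside a polylogarithmic window of $p$.

## 1 Introduction

Extension counts are the basic local statistics of a random graph. One fixes a graph $H$ with $k$ distinguished roots, places the roots at given vertices of $\mathbb G(n,p)$, and counts the ways of completing a copy of $H$. Degrees, codegrees, triangles at a vertex and paths between two vertices are examples. In this paper, we study the extremes of these counts over all placements of the roots.

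Limit laws for the maximum have been found one family at a time. Gumbel limits hold for degrees (Bollobás, 1980), common neighbourhoods (Rodionov and Zhukovskii, 2023) and cliques containing a vertex (Isaev et al., 2024). Vakhrushev and Zhukovskii (2024) asked whether such a theorem holds for an arbitrary rooted graph. They proved it for a class of symmetric extensions at constant $p$, where non-Gumbel limits already occur, and left the general case open. For rooted trees, Araújo et al. (2023) obtained the asymptotic size of the maximum.

A related problem goes back to Spencer (1990): when are all counts within a factor $1\pm\varepsilon$ of their mean? Šileikis and Warnke (2022) answered this up to constants for strictly balanced rooted graphs and some further classes. For a general rooted graph their necessary and sufficient conditions differ by a small power of $n$, and they asked for the correct ones.

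We settle the first problem for every rooted graph, for constant $p$ and also for power-law $p$ (Theorem 2). We solve the second for every rooted graph once $p$ exceeds the threshold by a polylogarithmic factor (Theorem 3). Both follow from one Gaussian approximation (Theorem 1).

**Related Literature and Technical Contributions:** A single subgraph count is asymptotically normal under a sharp condition (Ruciński, 1988; Barbour et al., 1989), and its fluctuations can be read from an orthogonal decomposition (Janson, 1994). We need to approximate about $n^k$ counts jointly. Gaussian approximation with logarithmic dependence on the dimension began with Chernozhukov et al. (2013). Sharp or nearly sharp forms for sums of independent vectors are now known (Aronow and Lopatto, 2026; Chernozhukov et al., 2026; Lopes and Masini, 2026). Extension counts are not such sums, and their leading Hoeffding component changes with $H$ and $p$.

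Imai and Koike (2025) met the same obstacle for $U$-statistics with size-dependent kernels. Their idea is to use a generalized exchangeable pair (see also Döbler, 2023) that treats all Hoeffding orders simultaneously. It then suffices to control one conditional covariance matrix entrywise. We carry this idea to edge variables and use their abstract bound. We write the antisymmetric function through the Mehler formula of discrete Malliavin calculus (cf. Krokowski et al., 2017). This expresses the conditional covariance by polynomials with nonnegative coefficients, to which the inequality of Kim and Vu (2000) applies.

The resulting Gaussian field resembles the nonhierarchical random energy model of Bolthausen and Kistler (2006, 2009). We borrow their chain of subsets, which is also the decomposition of Fujishige (1980). The constants arising from ties have a precedent in Bovier and Kurkova (2004). However, the cascade limit of Bolthausen and Kistler assumes irreducibility and independent disorder for different groups of coordinates. Both assumptions can fail here, because different roots read the same random graph. Our Proposition 1 needs neither.

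**Organization:** Section 2 states the main results and gives examples. Section 3 treats uniform concentration, and Section 4 discusses what remains open. Appendices A and B contain the proofs of the theorems, and Appendix C proves the auxiliary lemmas.

**General notation and convention:** We write $[n]=\{1,\dots,n\}$, $(n)_j=n(n-1)\cdots(n-j+1)$, $q=1-p$ and
$$b=\sqrt{2\log n},\qquad u_j=jb-b^{-1}\log\big(b\sqrt{2\pi j}\big).$$
The norm $\|\cdot\|_\infty$ is the largest absolute entry, and $\Rightarrow$ is convergence in distribution. We always assume $p\le p_0$ for a fixed $p_0<1$. Constants $c,C$ depend only on $H$ and $p_0$ unless stated otherwise.

## 2 Main results

### 2.1 Notation for extension counts

The graph $H$ has a set $R$ of $k\ge1$ roots and $s$ other vertices. Its edge set $E$ has $h\ge1$ elements, none joining two roots. Let $\mathcal I_n$ be the set of injections $x:R\to[n]$. An *embedding over $x$* is an injection $\phi:V(H)\to[n]$ extending $x$. Let $X(x)$ be the number of embeddings over $x$ that map every edge of $H$ to an edge of $\mathbb G(n,p)$, and set
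$$\mu=\mathbb EX(x)=(n-k)_s\,p^h,\qquad M_n=\max_{x\in\mathcal I_n}X(x).$$

The letter $F$ always denotes a nonempty subset of $E$, viewed as a graph without isolated vertices. Let $R(F)$ be its set of roots, $s(F)$ its number of non-roots, and $\operatorname{aut}(F)$ the number of its automorphisms fixing each root. Put
$$\mu_F=n^{s(F)}p^{|F|},\qquad \Phi=\min_F\mu_F,\qquad \varrho=\max_F\frac{|F|}{s(F)}.$$
The threshold for a given $x$ to have an extension is $p=n^{-1/\varrho}$.

Label each root $i$ of $F$ by $x(i)$ and leave the other vertices unlabelled. To each label-preserving isomorphism class of such graphs attach an independent standard normal variable, written $g_{F,x}$. We call it a *symbol* with *support* $x(R(F))$. For nonnegative coefficients $a=(a_F)$ and $J\subset R$, define
$$Y_J^a(x)=\sum_{F:\,R(F)=J}a_F\,g_{F,x},\qquad Y^a(x)=\sum_{J\subset R}Y_J^a(x),\qquad v_J=\operatorname{Var}Y_J^a(x).$$
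For fixed $x$ the variables $Y_J^a(x)$ are independent, and $Y^a_\emptyset$ does not depend on $x$. The coefficients belonging to the random graph are
$$a^{(n)}_F=\big(\operatorname{aut}(F)\,q^{|F|}/\mu_F\big)^{1/2}.$$

### 2.2 Main results

Our first result approximates all counts jointly.

**Theorem 1.** *For $n\ge\max(3,k+s)$,*
$$\sup_A\Big|\mathbb P\big((X(x)/\mu-1)_{x\in\mathcal I_n}\in A\big)-\mathbb P\big((Y^{a^{(n)}}(x))_{x\in\mathcal I_n}\in A\big)\Big|\le\frac{C(\log n)^{h+1/2}}{\min(\Phi,n)^{1/4}},$$
*where $A$ ranges over the rectangles of $\mathbb R^{\mathcal I_n}$.*

**Remark 1 (Range of validity).** The bound tends to zero when $\Phi\gg(\log n)^{4h+2}$. This holds in particular when $p\gg n^{-1/\varrho}(\log n)^{4h+2}$.

To describe the limit law, we associate three objects with a coefficient vector $a$.

*Blocks.* Let $\mathcal J=\{J\ne\emptyset:v_J>0\}$ and $R^*=\bigcup_{J\in\mathcal J}J$. For $A\subset R^*$ put $v(A)=\sum_{J\in\mathcal J,\,J\subset A}v_J$. Starting from $A_0=\emptyset$, let $A_\ell$ be the largest set $A\supsetneq A_{\ell-1}$ maximizing
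$$\frac{v(A)-v(A_{\ell-1})}{|A\setminus A_{\ell-1}|},\tag{1}$$
and stop on reaching $R^*$. Join two elements of $A_\ell\setminus A_{\ell-1}$ if some $J\in\mathcal J$ with $J\subset A_\ell$ contains both. The connected components are the *blocks* of level $\ell$. For such a block $B$, let $\lambda_B$ be the maximum of (1), and let
$$\mathcal J_B=\{J\in\mathcal J:J\subset A_\ell,\ J\cap B\ne\emptyset\}.$$
Set
$$m_n(a)=\sum_B\sqrt{\lambda_B}\,u_{|B|},\qquad \Lambda(a)=\sum_B|B|\sqrt{\lambda_B}.$$

*Nodes.* Symbols make sense for labels from any set. For a block $B$ and an injection $x$ on $R^*$, the pair
$$\nu_B(x)=\Big(x(B),\ \lambda_B^{-1/2}\sum_{J\in\mathcal J_B}Y^a_J(x)\Big)$$
is called a *node*. Two nodes are identical when their sets and their linear combinations of symbols agree, even if they come from different $B$ or $x$.

For a node $\nu=(Q_\nu,U_\nu)$, the elements of $Q_\nu$ are its *children*. The other labels occurring in $U_\nu$ form its *parent set* $P_\nu$. For $I\subset Q_\nu$, let $U_{\nu,I}$ be the part of $U_\nu$ made of symbols whose support $S$ satisfies $S\cap Q_\nu\subset I$, and put $w_{\nu,I}=\operatorname{Var}U_{\nu,I}$. A nonempty proper subset $I$ is *tight* if $w_{\nu,I}=|I|$. Define
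$$\kappa_\nu=\mathbb P\big(U_{\nu,I}<0\text{ for all tight }I\mid U_\nu=0\big).$$
Thus $\kappa_\nu=1$ when there is no tight set.

*The cascade.* Take labels in $[0,1]$. For a finite set $S$, let $\Pi_S$ be a Poisson process of nodes $\nu$ with $P_\nu=S$, each carrying a real *mark* $t=t(\nu)$. Its intensity is $\kappa_\nu e^{-t}\,d\nu\,dt$. Here $d\nu$ is Lebesgue measure for the child set, with mass $1/j!$ on $j$-element sets, times counting measure on the finitely many nodes with given children and parents.

Generation 1 is $\Pi_\emptyset$. For $2\le i\le k$, generation $i$ consists of independent processes $\Pi_S$, one for each finite set $S$ of children from earlier generations that includes a child from generation $i-1$. Define
$$\xi(a)=\sup_x\sum_B\sqrt{\lambda_B}\;t(\nu_B(x)),\tag{2}$$
where $x$ ranges over the injections $R^*\to[0,1]$ such that every $\nu_B(x)$ belongs to the cascade.

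**Theorem 2.** *Let $H$ be any rooted graph as above. Let $p=\theta n^{-\alpha}$ with $0\le\alpha<1/\varrho$ and $\theta>0$, where $\theta<1$ if $\alpha=0$. Put*
$$\gamma=\min_F\{s(F)-\alpha|F|\},\qquad \bar a=\lim_{n\to\infty} n^{\gamma/2}a^{(n)},$$
*and let $\bar v_\emptyset=\operatorname{Var}Y^{\bar a}_\emptyset$.*

(i) *If $\bar v_\emptyset>0$, then*
$$n^{\gamma/2}(M_n/\mu-1)-m_n(\bar a)\ \Rightarrow\ N(0,\bar v_\emptyset).$$

(ii) *If $\bar v_\emptyset=0$, then*
$$\sqrt{2\log n}\,\Big\{n^{\gamma/2}(M_n/\mu-1)-m_n(\bar a)\Big\}\ \Rightarrow\ \xi(\bar a),$$
*and $\xi(\bar a)$ is almost surely finite and non-degenerate.*

**Remark 2 (Constant $p$).** If no edge meets a root, case (i) applies with $\gamma=2$. Otherwise case (ii) applies with $\gamma=1$ and
$$Y^{\bar a}(x)=\sum_{J\ne\emptyset}n_J\,(q/p)^{|J|/2}\,g_{x(J)}.\tag{3}$$
Here $n_J$ is the number of non-roots adjacent to every root in $J$, and the $g_S$ are independent standard normal variables indexed by sets. This answers the question of Vakhrushev and Zhukovskii (2024).

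**Remark 3 (Gumbel limits).** If there is only one block, (2) is the scaled maximum of one Poisson process and is therefore Gumbel. In particular, with a single root the limit is always Gumbel or normal.

### 2.3 An illustration: Two non-symmetric extensions

Let $\mathcal G$ and $\mathcal G_{ij}$ be independent standard Gumbel variables, and let $r=q/p$ be constant.

First take roots $1,2$, one non-root adjacent to $1$, and one non-root adjacent to both roots. Then (3) equals $2\sqrt r\,g_{\{x_1\}}+\sqrt r\,g_{\{x_2\}}+r\,g_{\{x_1,x_2\}}$. There is one block for $p\le1/4$, with a tight set when $p=1/4$. There are two blocks for $p>1/4$. Using $\mathbb Ee^{z\mathcal G}=\Gamma(1-z)$ in the last case, we obtain
$$\xi\overset d=\begin{cases}\sqrt{(5r+r^2)/2}\;\mathcal G,&p<1/4,\\[2pt] \sqrt{12}\,(\mathcal G-\log2),&p=1/4,\\[2pt] 2\sqrt r\,\big\{\mathcal G+\log\Gamma\big(1-\tfrac1{2\sqrt p}\big)\big\},&p>1/4.\end{cases}$$

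Next take $p=1/2$ and roots $1,2,3$. Attach two pendant non-roots to each of $1$ and $2$. Add one common neighbour of $1,3$ and one of $2,3$. The blocks $\{1\}$ and $\{2\}$ have $\lambda=9$ and give the same nodes. The block $\{3\}$ has $\lambda=6$ and two parents. Hence
$$\xi\overset d=\sup_{i<j}\big\{3(t_i+t_j)+\sqrt6\,\mathcal G_{ij}\big\},$$
where $(t_i)$ is an independent Poisson process with intensity $e^{-t}dt$. This cascade is not indexed by a tree.

## 3 Application: Uniform concentration of extension counts

We now let $p=p(n)$ be arbitrary and consider the event
$$\mathcal C_n(\varepsilon)=\Big\{\max_{x\in\mathcal I_n}|X(x)-\mu|<\varepsilon\mu\Big\}.$$
Put $\tau_n^2=\operatorname{Var}Y_\emptyset^{a^{(n)}}$ and $\Lambda_n=b\,\Lambda(a^{(n)})$, and let $Z$ be standard normal.

**Theorem 3.** *Suppose $\Phi\gg(\log n)^{4h+2}$. For each fixed $\delta\in(0,1)$, uniformly in $\varepsilon>0$,*
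$$\mathbb P\big(\tau_n|Z|+(1+\delta)\Lambda_n<\varepsilon\big)-o(1)\le\mathbb P(\mathcal C_n(\varepsilon))\le\mathbb P\big(\tau_n|Z|+(1-\delta)\Lambda_n<\varepsilon\big)+o(1).$$

Let $\Phi_0$ and $\Phi_1$ be the minima of $\mu_F$ over the sets with $R(F)=\emptyset$ and $R(F)\neq\emptyset$, respectively. An empty minimum is $\infty$.

**Corollary 1.** *Under the same assumption,*
$$\mathbb P(\mathcal C_n(\varepsilon))\to\begin{cases}1&\text{if }\varepsilon^2\Phi_0\to\infty\text{ and }\varepsilon^2\Phi_1\ge C\log n,\\ 0&\text{if }\varepsilon^2\Phi_0\to0\text{ or }\varepsilon^2\Phi_1\le c\log n.\end{cases}$$
*If moreover $\Phi_1<\infty$ and $\Phi_1=o(\Phi_0\log n)$, then $\max_x|X(x)-\mu|/(\mu\Lambda_n)\to1$ in probability.*

**Remark 4 (Comparison to Šileikis and Warnke, 2022).** For general $H$, their result gives failure when $\varepsilon^2\Phi\to0$ and concentration when $\varepsilon^2\Phi$ exceeds a positive power of $n$. Corollary 1 closes this gap in its range of $p$, with no restriction on $\varepsilon$ or on the structure of $H$. Some restriction on $\Phi$ is needed, since they give examples near the threshold in which $\varepsilon^2\Phi\gg\log n$ does not suffice.

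## 4 Conclusion and Discussion

We approximated all extension counts by one exchangeable Gaussian field and determined the extremes of that field. This gives a limit law for every rooted graph, and the concentration threshold outside a polylogarithmic window.

We do not solve Spencer's problem inside that window, where Poisson-type upper tails can dominate. The logarithmic exponent in Theorem 1 is not claimed to be optimal. Finally, Theorem 2 assumes an exact power law for $p$. For other sequences in the range of Remark 1, Theorem 1 still reduces the question to a Gaussian one, but slowly varying coefficients may produce further limit laws.

# Appendix

## A Proofs for Section 2

### A.1 Three building blocks

The first is Theorem 6 of Imai and Koike (2025, Appendix A.1), with zero remainder.

**Theorem A.** *Let $(\eta,\eta')$ be exchangeable. Let $W=\mathsf W(\eta)\in\mathbb R^d$ with $d\ge3$, and put $D=\mathsf W(\eta')-W$. Let $G=\mathsf G(\eta,\eta')$ satisfy $\mathsf G(\eta',\eta)=-G$ and $\mathbb E[G\mid\eta]=-W$. Let $\Sigma$ be positive semidefinite with diagonal entries at least $\underline\sigma^2>0$. For $\varepsilon>0$, let $\mathbf 1$ be the indicator of $\{\|D\|_\infty\le\varepsilon/\log d\}$, and put*
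$$\Delta_1=\big\|\mathbb E[G(1-\mathbf 1)\mid\eta]\big\|_\infty,\qquad \Delta_2=\big\|\tfrac12\mathbb E[GD^\top\mathbf 1\mid\eta]-\Sigma\big\|_\infty,$$
$$\Delta_3=\max_{i,j,l,m}\mathbb E\big[|G_iD_jD_lD_m|\mathbf 1\mid\eta\big].$$
*Then, over rectangles, the distance between the law of $W$ and $N(0,\Sigma)$ is at most a universal constant times*
$$\underline\sigma^{-1}\Big\{(\varepsilon+\mathbb E\Delta_1)(\log d)^{1/2}+\varepsilon^{-1}\mathbb E\Delta_2\,(\log d)^{3/2}+\varepsilon^{-3}\mathbb E\Delta_3\,(\log d)^{7/2}\Big\}.$$

**Theorem B** (Kim and Vu, 2000). *Let $P$ be a multilinear polynomial of degree at most $j\ge1$, with nonnegative coefficients, in $N$ independent Bernoulli variables. Write $\partial_A$ for the mixed derivative in the variables of $A$. Put $e_1=\max_{A\ne\emptyset}\mathbb E\partial_AP$ and $e_0=\max(\mathbb EP,e_1)$. For $y>1$,*
$$\mathbb P\big(|P-\mathbb EP|>C_j\sqrt{e_0e_1}\,y^j\big)\le C_jN^{j-1}e^{-y},$$
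*where $C_j$ depends only on $j$.*

**Theorem C** (Arratia et al., 1989, Theorem 1). *Let $(E_i)$ be finitely many events, and suppose each $E_i$ is independent of the family $(E_j)_{j\notin N_i}$, where $i\in N_i$. Then*
$$\Big|\mathbb P\Big(\bigcap_iE_i^c\Big)-e^{-\sum_i\mathbb P(E_i)}\Big|\le\sum_i\sum_{j\in N_i}\mathbb P(E_i)\mathbb P(E_j)+\sum_i\sum_{j\in N_i\setminus\{i\}}\mathbb P(E_i\cap E_j).$$

### A.2 Proof of Theorem 1

Put $L=\log n$ and $\Psi=\min(\Phi,n)$. We may assume that $n$ and $\Psi/L^{4h+2}$ are large. Let $\eta=(\eta_f)$ be the edge indicators, and set
$$\sigma=\mu/\sqrt\Phi,\qquad W(x)=(X(x)-\mu)/\sigma,\qquad \Sigma=\Phi\operatorname{Cov}(Y^{a^{(n)}}).$$
The coefficients $a^{(n)}_F$ are positive and of order $\mu_F^{-1/2}$. Hence the diagonal entries of $\Sigma$ lie between two positive constants.

**Step 1. The covariance.** Let $\chi_f=(\eta_f-p)/\sqrt{pq}$. Expanding $\eta_f=p(1+\sqrt{q/p}\,\chi_f)$ gives
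$$\frac{X(x)}\mu-1=\sum_F\frac{(q/p)^{|F|/2}}{(n-k)_{s(F)}}\sum_\phi\prod_{f\in F}\chi_{\phi(f)}.$$
Here $\phi$ agrees with $x$ on $R(F)$ and injects the non-roots of $F$ into $[n]\setminus x(R)$.

A term $(F,\phi)$ for $x$ and a term $(F',\psi)$ for $y$ are orthogonal unless $\phi(F)=\psi(F')$. In that case $\psi^{-1}\phi$ is an isomorphism $F\to F'$. An isomorphism that maps the non-roots onto the non-roots must preserve labels, and it arises from $n^{s(F)}(1+O(1/n))$ pairs $(\phi,\psi)$. Any other isomorphism leaves at most $(s(F)+s(F')-1)/2$ vertices free.

The number of label-preserving isomorphisms is $\operatorname{aut}(F)$ if $g_{F,x}$ and $g_{F',y}$ are the same symbol, and zero otherwise. Therefore
$$\|\operatorname{Cov}(W)-\Sigma\|_\infty\le Cn^{-1/2}.\tag{4}$$

**Step 2. The exchangeable pair.** Obtain $\eta'$ by resampling $\eta_{\mathbf f}$, where $\mathbf f$ is uniform among the $\binom n2$ pairs. Regard $X(x)$ as a multilinear polynomial in $\eta$, and define
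$$\tilde\partial_fX(x)=\int_0^1\partial_fX(x)\big[u\eta+(1-u)p\big]\,du,$$
where the brackets indicate the point of evaluation. This polynomial has nonnegative coefficients and does not involve $\eta_f$. We have
$$D(x)=\sigma^{-1}(\eta'_{\mathbf f}-\eta_{\mathbf f})\,\partial_{\mathbf f}X(x),$$
and we take
$$G(x)=\tbinom n2\,\sigma^{-1}(\eta'_{\mathbf f}-\eta_{\mathbf f})\,\tilde\partial_{\mathbf f}X(x).$$
This is an antisymmetric function of $(\eta,\eta')$. By the chain rule,
$$\mathbb E[G(x)\mid\eta]=-\frac1\sigma\int_0^1\frac d{du}X(x)\big[u\eta+(1-u)p\big]\,du=-W(x).$$
Moreover $G(x)D(y)\ge0$, and
$$V(x,y):=\tfrac12\mathbb E[G(x)D(y)\mid\eta]=\frac{P_0+(1-2p)P_1}{2\sigma^2},$$
where
$$P_0=p\sum_f\tilde\partial_fX(x)\,\partial_fX(y),\qquad P_1=\sum_f\eta_f\,\tilde\partial_fX(x)\,\partial_fX(y).$$
Exchangeability gives $\mathbb EV(x,y)=-\mathbb E[G(x)W(y)]=\mathbb E[W(x)W(y)]$.

**Step 3. Concentration.** For any set $A$ of at most $3h$ pairs,
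$$\sum_{\phi\text{ over }x:\ \phi(E)\cap A\ne\emptyset}p^{|\phi(E)\setminus A|}\le C\sum_Fn^{s-s(F)}p^{h-|F|}\le\frac{C\mu}\Phi.\tag{5}$$
Indeed, once $F=\{f:\phi(f)\in A\}$ is given, the non-roots of $F$ have a bounded number of possible images.

Make $P_0$ and $P_1$ multilinear using $\eta_f^2=\eta_f$. Their degrees are at most $2h-1$. Each pair of embeddings $\phi$ over $x$ and $\psi$ over $y$ that share an edge contributes a bounded number of monomials $w\prod_{f\in S}\eta_f$. These satisfy
$$S\subset\phi(E)\cup\psi(E),\qquad 0\le w\le p^{|(\phi(E)\cup\psi(E))\setminus S|}.$$
Consequently,
$$\mathbb E\partial_AP_i\le C\sum p^{|(\phi(E)\cup\psi(E))\setminus A|},$$
where the sum is over such pairs with $A\subset\phi(E)\cup\psi(E)$.

If $A=\emptyset$, one use of (5) bounds this by $C\mu^2/\Phi$. If $A\ne\emptyset$, one embedding meets $A$ and the other meets the first, so two uses of (5) give $C\mu^2/\Phi^2$. Also, (5) gives $\mathbb E\partial_A\partial_fX(x)\le C\mu/\Phi$ for every $A$, including $\emptyset$.

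Apply Theorem B with $y$ a large multiple of $L$, and take a union bound. For any fixed $C'$ we obtain an event determined by $\eta$, of probability at least $1-n^{-C'}$, on which
$$\|V-\mathbb EV\|_\infty\le CL^{2h-1}\Phi^{-1/2},\qquad \max_{f,x}\sigma^{-1}\partial_fX(x)\le CL^{h-1}\Phi^{-1/2}.\tag{6}$$
Here $C$ also depends on $C'$. When $h=1$, the second bound is deterministic.

**Step 4. Conclusion.** Apply Theorem A with $d=(n)_k$ and $\varepsilon=L^h\Psi^{-1/4}$. On the event (6) we have $\|D\|_\infty\le\varepsilon/\log d$, so $\Delta_1=0$. By (4),
$$\Delta_2\le CL^{2h-1}\Psi^{-1/2}\le C.$$
Since $G(x)D(y)\ge0$, we also have
$$\Delta_3\le CL^{2h-2}\Psi^{-1}\|V\|_\infty\le CL^{2h-2}\Psi^{-1}.$$
The condition $\Phi\ge1$ forces $p\ge n^{-2}$. Thus $\|G\|_\infty$, $\|D\|_\infty$ and $1/\varepsilon$ are always bounded by a fixed power of $n$. For $C'$ large enough, the complement of (6) contributes $O(1/n)$. Substitution into Theorem A gives $CL^{h+1/2}\Psi^{-1/4}$. ∎

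### A.3 Extremes of the Gaussian field

**Proposition 1.** *Fix nonnegative coefficients $a$ with $\mathcal J\ne\emptyset$. Then $\xi(a)$ is almost surely finite and non-degenerate, and*
$$\xi_n:=b\Big\{\max_{x\in\mathcal I_n}\big(Y^a(x)-Y^a_\emptyset\big)-m_n(a)\Big\}\ \Rightarrow\ \xi(a).$$

Roots outside $R^*$ do not affect the field, so $x$ now denotes an injection $R^*\to[n]$. Constants may depend on $a$ and on the truncation level $K$ introduced below. We use four lemmas, proved in Appendix C.

**Lemma 1.** *The sets $A_\ell$ are well defined, and $\lambda_B$ is positive and strictly decreasing in the level. The families $\mathcal J_B$ partition $\mathcal J$. Every node satisfies $w_{\nu,I}\le|I|$, $\operatorname{Var}U_\nu=|Q_\nu|$ and $\kappa_\nu>0$.*

Define the mark of a node on $[n]$ by $T_\nu=b(U_\nu-u_{|Q_\nu|})$, and write $T_B(x)=T_{\nu_B(x)}$. Then
$$\xi_n=\max_x\sum_B\sqrt{\lambda_B}\,T_B(x).$$
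Call $\nu$ *regular* if, for every nonempty proper $I\subset Q_\nu$,
$$U_{\nu,I}\le\tfrac12(w_{\nu,I}+|I|)\,b-b^{-1/2}.\tag{7}$$
Fix $K>0$, and call $\nu$ *present* if it is regular and $|T_\nu|\le K$.

**Lemma 2.** *The density of $T_\nu$ is at most $n^{-|Q_\nu|}e^{-t}$. Uniformly over Borel sets $\mathcal B\subset[-K,K]$,*
$$\mathbb P(\nu\text{ present},\ T_\nu\in\mathcal B)=n^{-|Q_\nu|}\Big(\kappa_\nu\int_{\mathcal B}e^{-t}dt+o(1)\Big).$$

A *configuration* $\omega$ is a finite, possibly empty, set of nodes with disjoint child sets, which can be ordered so that every parent is a child of an earlier node. Write $V(\omega)$ for the set of all its children. A node has *depth* 1 if it has no parents. Otherwise its depth is one more than the largest depth of a node supplying one of its parents.

A configuration is present if all its nodes are. Distinct nodes of a configuration use disjoint sets of symbols, since every support in the later node contains one of that node's children. Hence they are independent.

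A node $\nu\notin\omega$ is *attached* to $\omega$ if some configuration $\omega'\subset\omega$ satisfies $P_\nu\subset V(\omega')$ and $Q_\nu\cap V(\omega')=\emptyset$. An attached node is *fresh* if $Q_\nu\cap V(\omega)=\emptyset$.

**Lemma 3.** *Let $\omega$ have a bounded number of nodes. If $\nu'$ is attached to $\omega$ and is not fresh, then, uniformly,*
$$\mathbb P(\omega\text{ and }\nu'\text{ present})=o\big(n^{-|V(\omega)\cup Q_{\nu'}|}\big).$$

**Lemma 4.** (i) *There are $c_1,C_1>0$, depending only on $H$ and $a$, such that for each $y>0$ the following holds with probability at least $1-C_1e^{-y}$:*
$$\sum_B\sqrt{\lambda_B}\,T_B(x)\le C_1y-c_1\sum_B|T_B(x)|\qquad\text{for all }x.$$
(ii) *With probability tending to one, every $x$ with $\max_B|T_B(x)|\le K$ has all its nodes regular.*

*Proof of Proposition 1.* We proceed in three steps.

**Step 1. The probability of one outcome.** Let $\Omega_n$ be the union of all present configurations of depth at most $k$. Fix a configuration $\omega$ of depth at most $k$, with $v=|V(\omega)|$.

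We have $\Omega_n=\omega$ exactly when $\omega$ is present and no attached node of depth at most $k$ is present. Indeed, a present configuration not contained in $\omega$ has a first node outside $\omega$, and that node is attached.

There are $O(n^j)$ attached nodes with $j$ children outside $V(\omega)$. By Lemma 3, the probability that $\omega$ and some non-fresh attached node are both present is $o(n^{-v})$.

The fresh nodes are jointly independent of $\omega$. Each is also independent of the family of fresh nodes whose child sets are disjoint from its own. Apply Theorem C to the presence of the fresh nodes of depth at most $k$.

The first error sum is $O(1/n)$ by Lemma 2. For the second, let $\nu\ne\nu'$ be fresh with overlapping child sets. Apply Lemma 3 to $\omega\cup\{\nu\}$ and $\nu'$, and divide by $\mathbb P(\omega\text{ present})\asymp n^{-v}$. This gives
$$\mathbb P(\nu,\nu'\text{ present})=o\big(n^{-|Q_\nu\cup Q_{\nu'}|}\big),$$
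so the second sum is $o(1)$.

By Lemma 2, the expected number of these fresh nodes that are present tends to a constant $\Theta(\omega)$. It is the total intensity, for marks in $[-K,K]$, of the processes $\Pi_S$, where $S$ runs over all sets of children of nodes of $\omega$ of depth less than $k$. Thus, uniformly over Borel sets $\mathcal B\subset[-K,K]^\omega$,
$$n^v\,\mathbb P\big(\Omega_n=\omega,\ (T_\nu)_{\nu\in\omega}\in\mathcal B\big)=e^{-\Theta(\omega)}\int_{\mathcal B}\prod_{\nu\in\omega}\kappa_\nu e^{-t_\nu}\,dt+o(1).\tag{8}$$

**Step 2. Identification of the limit.** Run the cascade while keeping only marks in $[-K,K]$, and generate new processes only from retained children. The result $\Omega$ is almost surely a finite configuration.

Multiplying the densities of its finite Poisson processes, generation by generation, shows that $\Omega$ has density
$$e^{-\Theta(\omega)}\prod_{\nu\in\omega}\kappa_\nu e^{-t_\nu}.\tag{9}$$
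The reference measure is Lebesgue measure on the unordered vertex set, times counting measure on the configurations with that vertex set, times Lebesgue measure on the marks.

The $v$-element subsets of $[0,1]$ have mass $1/v!$, and $\binom nvn^{-v}\to1/v!$. Hence (8) shows that the law of the marked isomorphism type of $\Omega_n$ converges to that of $\Omega$ on each set of types with $v$ vertices. The limiting masses sum to one. Therefore $\Omega_n$ is a configuration with probability tending to one, and the convergence holds in total variation.

Let $\xi_{n,K}$ be the maximum defining $\xi_n$, restricted to those $x$ whose nodes are all present. Let $\xi_K$ be (2) restricted to marks in $[-K,K]$. An empty maximum is $-\infty$. The nodes of any $x$ form a configuration of depth at most $k$. So these two variables are the same function of the types of $\Omega_n$ and $\Omega$, and
$$\xi_{n,K}\to\xi_K\quad\text{in total variation}.\tag{10}$$

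**Step 3. Removal of the truncation.** Clearly $\xi_K\uparrow\xi(a)$. An admissible $x$ in (2) exists almost surely. To construct one, choose its nodes in order of level; since $\kappa_\nu>0$, infinitely many choices are available at each stage. Thus $\xi(a)>-\infty$.

Lemma 4(i), (10) and $\xi_{n,K}\le\xi_n$ give $\mathbb P(\xi_K>C_1y)\le C_1e^{-y}$ for all $K$. Thus $\xi(a)<\infty$. By (9), $\xi(a)$ exceeds any given number with positive probability, so it is non-degenerate.

Given $\rho>0$, choose $K_0$ with $\mathbb P(\xi_{K_0}>-\infty)\ge1-\rho$. By (10),
$$\xi_n\ge-K_0\sum_B\sqrt{\lambda_B}$$
with probability at least $1-\rho-o(1)$. By Lemma 4(i), there is then a $K_1$ such that, with probability at least $1-2\rho-o(1)$, every maximizer has all its marks in $[-K_1,K_1]$. Lemma 4(ii) now yields
$$\limsup_{n\to\infty}\mathbb P(\xi_n\ne\xi_{n,K})\le2\rho\qquad\text{for all }K\ge K_1.$$
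Together with (10) and $\xi_K\uparrow\xi(a)$, this proves the claim. ∎

### A.4 Proof of Theorem 2

For any two coefficient vectors, the standard bound on Gaussian maxima gives
$$\mathbb E\max_x|Y^a(x)-Y^{a'}(x)|\le\sqrt{2\log(2n^k)}\,\sum_F|a_F-a'_F|.\tag{11}$$
Here $\gamma>0$ and $\Phi\asymp n^\gamma$. By Theorem 1, the Kolmogorov distance between $M_n/\mu-1$ and $\max_xY^{a^{(n)}}(x)$ tends to zero.

Also $n^{\gamma/2}a^{(n)}=\bar a+O(n^{-\delta})$ for some $\delta>0$. By (11),
$$n^{\gamma/2}\max_xY^{a^{(n)}}(x)=Y^{\bar a}_\emptyset+\max_x\big(Y^{\bar a}(x)-Y^{\bar a}_\emptyset\big)+o_{\mathbb P}(1/b).$$
If $\bar a$ has no block, the middle term is zero. Otherwise Proposition 1 shows that it equals $m_n(\bar a)+\xi_n/b$, with $\xi_n\Rightarrow\xi(\bar a)$. Since $\bar a\ne0$, there is a block whenever $\bar v_\emptyset=0$. Both assertions follow. ∎

## B Proofs for Section 3

*Proof of Theorem 3.* For fixed $a$, Proposition 1 implies
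$$b^{-1}\max_x\big(Y^a(x)-Y^a_\emptyset\big)\to\Lambda(a)\quad\text{in probability}.$$
By (11), $\Lambda$ is therefore Lipschitz in $a$. It is also homogeneous of degree one, and positive when $\mathcal J\neq\emptyset$.

Write $Y=Y^{a^{(n)}}$ and $M^\pm=\max_x\{\pm(Y(x)-Y_\emptyset)\}$. If no edge meets a root, then $M^\pm=\Lambda_n=0$.

Otherwise, divide the coefficients $a_F^{(n)}$ with $R(F)\ne\emptyset$ by the largest of them. Every subsequence has a further subsequence along which these ratios converge to a nonzero vector. Along it, (11), the continuity of $\Lambda$ and the symmetry of the field give $M^\pm/\Lambda_n\to1$ in probability. This convergence therefore holds along the full sequence.

Finally,
$$\max_x|Y(x)|=\max\big(Y_\emptyset+M^+,\,-Y_\emptyset+M^-\big),\qquad Y_\emptyset\overset d=\tau_nZ.$$
The event $\mathcal C_n(\varepsilon)$ is a rectangle event, so Theorem 1 completes the proof. ∎

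*Proof of Corollary 1.* We have $\tau_n^2\asymp1/\Phi_0$. The maximum of (1) at level one lies between $k^{-1}\max_{J\in\mathcal J}v_J$ and $\sum_{J\in\mathcal J}v_J$. Hence $\Lambda_n^2\asymp(\log n)/\Phi_1$. Insert these estimates into Theorem 3. ∎

## C Proofs of auxiliary results

### C.1 Proof of Lemma 1

Let $\lambda$ be the maximum of (1). It is positive because every root in $R^*$ lies in some member of $\mathcal J$. On the sets $A\supset A_{\ell-1}$, the function
$$A\mapsto v(A)-v(A_{\ell-1})-\lambda|A\setminus A_{\ell-1}|$$
is supermodular and nonpositive. Its zeros are therefore closed under unions, which defines $A_\ell$. It is strictly negative on proper supersets of $A_\ell$, so the next maximum is smaller than $\lambda$.

For $J\in\mathcal J$, take the first $\ell$ with $J\subset A_\ell$. Then $J\setminus A_{\ell-1}$ lies in exactly one block. Thus the families $\mathcal J_B$ partition $\mathcal J$.

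For $\nu=\nu_B(x)$ and $B'\subset B$,
$$\lambda_B\,w_{\nu,x(B')}=v(A_{\ell-1}\cup B')-v(A_{\ell-1})\le\lambda_B|B'|.$$
Taking $B'=B$ and summing over the blocks of level $\ell$ gives equality. Hence equality holds for each block.

Conditionally on their sum being zero, the variables $(Y^a_J(x))_{J\in\mathcal J_B}$ have full support in the corresponding hyperplane. It therefore suffices to find one point of that hyperplane satisfying the strict inequalities that define $\kappa_\nu$.

For $i\in B$, let $d_i\ge1$ be the number of $J\in\mathcal J_B$ containing $i$, and put
$$z_J=\sum_{i\in J\cap B}\frac1{d_i}-\frac{v_J}{\lambda_B}.$$
Then $\sum_Jz_J=0$. If $x(B')$ is tight, then
$$\sum_{J:\,J\cap B\subset B'}z_J=\sum_{i\in B'}\frac{\#\{J\in\mathcal J_B:i\in J,\ J\cap B\subset B'\}}{d_i}-|B'|<0,$$
because $B$ is connected. Thus $\kappa_\nu>0$. ∎

### C.2 Proof of Lemma 2

Put $j=|Q_\nu|$. Since $U_\nu\sim N(0,j)$, the density of $T_\nu$ is
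$$n^{-j}e^{-t}\exp\Big(-\frac{\{t-\log(b\sqrt{2\pi j})\}^2}{2jb^2}\Big).$$
The last factor is at most one and tends to one uniformly for $|t|\le K$.

Write $U_{\nu,I}=w_{\nu,I}U_\nu/j+\beta_I$. The vector $(\beta_I)$ is centered Gaussian and independent of $U_\nu$, and its law does not depend on $n$. When $|T_\nu|\le K$,
$$U_{\nu,I}=w_{\nu,I}\,b+\beta_I+O\big((\log b)/b\big).\tag{12}$$
If $I$ is not tight, (7) therefore holds with conditional probability tending to one. If $I$ is tight, then $\operatorname{Var}\beta_I=|I|(1-|I|/j)>0$, and (7) reads $\beta_I\le o(1)$. The conditional probability of regularity thus tends to $\kappa_\nu$, uniformly in the mark. ∎

### C.3 Proof of Lemma 3

There are finitely many isomorphism types of $(\omega,\nu')$, so we fix one. Write $Q'=Q_{\nu'}$, $U'=U_{\nu'}$ and $j=|Q'|$. For large $n$, any present node satisfies
$$|Q_\nu|b-\tfrac12b^{-1/2}\le U_\nu\le|Q_\nu|b.\tag{13}$$
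By Lemma 2, all marks of $\omega$ lie in $[-K,K]$ with probability $O(n^{-|V(\omega)|})$.

**Case 1: $I=Q'\cap V(\omega)$ is a proper subset of $Q'$.** Put $i=|I|$ and $w=w_{\nu',I}\le i$. Every symbol in $U'-U_{\nu',I}$ has a label outside $V(\omega)$. This variable is therefore independent of $\omega$, and its variance is $j-w$.

If $\nu'$ is present, (7) and (13) give
$$U'-U_{\nu',I}\ge zb+\tfrac12b^{-1/2},\qquad z=\tfrac12\{(j-w)+(j-i)\}.$$
We have $z^2\ge(j-w)(j-i)$ and $z\ge(j-w)/2$. The Gaussian tail bound shows that this event has probability at most $n^{-(j-i)}e^{-\sqrt b/4}$, as required.

**Case 2: $Q'\subset V(\omega)$.** For $\nu\in\omega$ put $I_\nu=Q_\nu\cap Q'$, and let
$$\tilde U=\sum_{\nu\in\omega}U_{\nu,I_\nu}.$$
Take $\omega'$ from the definition of attachment.

Suppose a symbol with support $S$ occurs in both $U'$ and $U_\nu$. Since $S$ meets $Q'$, we have $\nu\notin\omega'$. Hence $Q_\nu$ is disjoint from $P_{\nu'}$, and $S\cap Q_\nu\subset I_\nu$. So the symbol occurs in $U_{\nu,I_\nu}$. As $\operatorname{Var}\tilde U\le\sum_\nu|I_\nu|=j$, the Cauchy–Schwarz inequality gives
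$$\rho:=\sum_{\nu\in\omega}\operatorname{Cov}(U',U_\nu)=\operatorname{Cov}(U',\tilde U)\le j,$$
with equality only if $U'=\tilde U$.

Suppose $\rho<j$. Given marks of $\omega$ in $[-K,K]$, the variable $U'$ is Gaussian with mean $\rho b+o(1)$ and variance at most $j$. It satisfies (13) with conditional probability $o(1)$, which suffices.

Suppose instead that $U'=\tilde U$. We show that $\omega$ and $\nu'$ cannot both be present.

If some $I_\nu$ is a nonempty proper subset of $Q_\nu$, then (7) and (13), applied to the nodes of $\omega$, give $U'\le jb-b^{-1/2}$. This contradicts (13) for $\nu'$.

Otherwise $Q'$ is a union of child sets of $\omega$, and $U'$ is the sum of the corresponding $U_\nu$. There are at least two such nodes, because $\nu'\notin\omega$. Let $\nu$ be the first of them. Its parents lie outside $Q'$, so
$$U_{\nu',Q_\nu}=U_\nu\ge|Q_\nu|b-\tfrac12b^{-1/2}.$$
This contradicts (7) for $\nu'$. ∎

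### C.4 Proof of Lemma 4

(i) For a block $B$, call the elements of $\bigcup_{J\in\mathcal J_B}J\setminus B$ its parent roots. They lie in lower levels. Call a family $\mathcal A$ of blocks *closed* if it includes every block containing a parent root of one of its members.

For closed $\mathcal A$, the marks $(T_B(x))_{B\in\mathcal A}$ are independent and depend only on the restriction of $x$ to $\bigcup\mathcal A$. Fix $\epsilon>0$. By Lemma 2, the expected number of restrictions with
$$\sum_{B\in\mathcal A}T_B>y+\epsilon\sum_{B\in\mathcal A}|T_B|$$
is at most
$$\int_{\mathbb R^{\mathcal A}}e^{-y-\epsilon\|t\|_1}\,dt=(2/\epsilon)^{|\mathcal A|}e^{-y}.$$
Outside an event of probability $O_\epsilon(e^{-y})$, the reverse inequality therefore holds for all closed $\mathcal A$ and all $x$.

Choose $\delta>0$ smaller than every $\sqrt{\lambda_B}$ and than half of every gap between distinct values of $\sqrt{\lambda_B}$. For a given $x$, put
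$$z_B=\sqrt{\lambda_B}+\delta\operatorname{sgn}T_B,\qquad z^*=\max_B\sqrt{\lambda_B}+\delta.$$
By Lemma 1, each family $\{B:z_B>u\}$ is closed. Hence
$$\sum_B\sqrt{\lambda_B}\,T_B+\delta\sum_B|T_B|=\int_0^{z^*}\sum_{B:\,z_B>u}T_B\,du\le z^*\Big(y+\epsilon\sum_B|T_B|\Big).$$
Taking $\epsilon=\delta/(2z^*)$ proves (i).

(ii) Fix a block $B$ of level $\ell$ and a nonempty proper $B'\subset B$. Write $\nu=\nu_B(x)$ and $I=x(B')$. The variable $U_{\nu,I}$ depends only on the restriction of $x$ to $A_{\ell-1}\cup B'$. It is independent of the marks at lower levels, and its variance is at most $|I|$.

By Lemma 2 and the Gaussian tail bound, the expected number of such restrictions with lower marks in $[-K,K]$ and
$$U_{\nu,I}>|I|b+b^{-1/2}$$
is $O(e^{-\sqrt b})$. We may therefore exclude them.

Any remaining violation of (7) satisfies
$$\tfrac12(w_{\nu,I}+|I|)b-b^{-1/2}<U_{\nu,I}\le|I|b+b^{-1/2}.$$
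Given marks in $[-K,K]$, this has conditional probability $o(1)$ by (12). If $I$ is not tight, it requires $\beta_I$ to be of order $b$. If $I$ is tight, it confines the non-degenerate variable $\beta_I$ to an interval of length $2b^{-1/2}$.

The expected number of $x$ with all marks in $[-K,K]$ is $O(1)$. Markov's inequality and a sum over the finitely many pairs $(B,B')$ finish the proof. ∎
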